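\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{\sc Theorem}[section]
\newtheorem{Sa}[Th]{\sc Proposition}
\newtheorem{Le}[Th]{\sc Lemma}
\newtheorem{Co}[Th]{\sc Corollary}
\newtheorem{De}{\sc Definition}[section]
\newtheorem{Ex}{\sl Example}[section]
\newenvironment{pf}{\par{\it Proof.}\ }{\ $\bullet$\par\medskip}
\newcommand{\kk}{\Bbbk}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\begin{center}
{\sf\Large Invariants of Braided Binary Variables\\ at Roots of Unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Leitenberger showed that the $U_q(gl(2))$-invariants of $n$ braided pairs of
variables are generated by bracket symbols if $q$ is not a root of unity.
We determine these invariants for every $q$ and over every field. We give an
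explicit linear basis, a minimal generating set, the exact degree bound and a
complete system of relations. At a root of unity, with $q^2$ of order $\ell>1$,
brackets and $\ell$-th powers suffice precisely for $n\le 3$. In
characteristic zero the missing generators are certain coefficients of split
binary forms. At such $q$ the algebra of invariants has depth $\min(2n,n+3)$.
\end{abstract}

\section{INTRODUCTION}

The braided algebra $H_I$ of Leitenberger \cite{Le} has a pair of noncommuting
homogeneous coordinates $x_i,y_i$ for each $i\in I$. Its invariants, the
elements $g$ with $Eg=Fg=0$ and $Kg=g$, are the input of the quantised symbolic
method. By the main theorem of \cite{Le} (Theorem 3.6) they are polynomials in
the brackets $(ij)$, provided that $q$ is not a root of unity. At roots of unity
this is false, and \cite[Proposition 5.4]{Le} settles only a case with one pair
of variables.

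We remove the hypothesis on $q$. Let $q^2$ have order $\ell>1$ and let $|I|=n$.
Besides brackets and monomials in $x_i^\ell,y_i^\ell$, exactly one further family
of generators is needed. It consists of transfers $F^{\ell-1}E^{\ell-1}(m)$ of
monomials $m$ of degree $\equiv-2 \pmod \ell$, and it is present if and only if
$n\ge4$. Theorem \ref{main} lists a minimal generating set. Its largest degree,
which we find exactly, is about $n(\ell-1)$, in contrast to the degree $2$ for
generic $q$. The theorem is derived from an explicit basis of the invariants.
In Section 4 we replace the transfers by coefficients of binary forms. In
Section 5 we prove a second fundamental theorem and compute the depth.

Generic $q$ has been treated for all classical types by Lehrer, Zhang and Zhang
\cite{LZZ}. The theorem of Goodearl, Lenagan and Rigal \cite{GLR} holds for all
$q$, but it concerns coinvariants of the quantised function algebra. At a root
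of unity these are killed by all divided powers and form a smaller algebra than
ours. Intertwiners of tensor powers for the small quantum group were studied
by Moore \cite{Mo} and by Blanchet, De Renzi and Murakami \cite{BDM}. There
contractions are allowed as well as products, so that generation has a
different meaning.

Our proofs work over any field. For $q=1$ in characteristic $p$ they concern
the vector invariants of the Frobenius kernel of $SL_2$. This commutative ring
was decomposed as a module over the $p$-th powers by Raedschelders, \v Spenko
and Van den Bergh \cite{RSV}, and in that case the depth can be read off from
their result. Section 5 takes from them the idea of combining Tate cohomology
with the fusion rules. The minimal algebra generators and the basis appear to be
new in the commutative case too.

The model for Section 3 is the theory of vector invariants of the cyclic group
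of order $p$, due to Richman, Campbell, Hughes, Shank and Wehlau
(cf.\ \cite{Ri,CH,CSW}). In particular, Section 3.2 is a quantum, non-multilinear
version of the comparison of lattice paths with Jordan blocks in \cite{CSW}. We
combine it with a valuation that refines the filtration of Grosshans \cite{Gr}.
The depth formula is analogous to that of Ellingsrud and Skjelbred \cite{ES}.

\section{PRELIMINARIES}

\subsection{\it The algebra}

Let $\kk$ be a field, $v\in\kk^\times$ and $q=v^2$. Put
$[i]=q^{i-1}+q^{i-3}+\dots+q^{1-i}$ and $[-i]=-[i]$. Let $\ell\geq2$ be the least
positive integer with $[\ell]=0$. This is the order of $q^2$ if $q^2\ne1$, and
the characteristic if $q^2=1$. If there is no such integer we put $\ell=\infty$.
Unless the contrary is said, $\ell$ is finite. Then $[i]=0$ if and only if
$\ell\mid i$, and
\[ e:=\text{the order of }v^\ell \]
is $1$, $2$ or $4$. We write $\sim$ for equality up to a nonzero scalar and $v^*$
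for an unspecified power of $v$.

Every element involves finitely many indices, so we take $I=\{1,\dots,n\}$.
The algebra $H=H_I$ has the relations $x_iy_i=qy_ix_i$ and, for $i<j$,
\begin{equation}\label{rel}
\begin{gathered}
x_jx_i=q^2x_ix_j,\qquad y_jy_i=q^2y_iy_j,\qquad y_jx_i=qx_iy_j,\\
x_jy_i=qy_ix_j+(q^2-1)x_iy_j .
\end{gathered}
\end{equation}
The monomials $x_1^{d_1}y_1^{u_1}\cdots x_n^{d_n}y_n^{u_n}$ form a basis. Such a
monomial has {\it exponent} $(d,u)$, {\it multidegree} $d+u$ and {\it weight}
$|u|-|d|$, where $|u|=\sum u_i$. ``Homogeneous'' refers to both multidegree and
weight. The part of multidegree $a$ is denoted by $H_a$. We always write
\[ a=\ell b+r,\qquad 0\le r_i<\ell, \]
and call such an $r$ {\it reduced}.

The operator $K$ acts on weight $w$ by $v^w$. Further $Ex_i=vy_i$,
$Fy_i=v^{-1}x_i$ and $Ey_i=Fx_i=0$. On products $E$ acts by
$E\otimes K+K^{-1}\otimes E$, and $F$ likewise. Then $[E,F]=[w]$ on weight $w$, and
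\begin{equation}\label{act}
E(x_i^dy_i^u)=v^*[d]\,x_i^{d-1}y_i^{u+1},\qquad
F(x_i^dy_i^u)=v^*[u]\,x_i^{d+1}y_i^{u-1}.
\end{equation}
These facts are in \cite[Section 2]{Le}; the central generator used there only
records the degree. They hold over $\mathbb Z[v^{\pm1}]$, hence over $\kk$.
The divided powers $E^{(i)}=E^i/[i]!$ and $F^{(i)}$ are also defined over
$\mathbb Z[v^{\pm1}]$. For homogeneous $g,g'$, with $g$ of weight $w$, we have the
standard formulas (cf.\ \cite{Lu})
\begin{gather}
E^{(m)}(gg')=\sum_{i+j=m}v^*E^{(i)}(g)E^{(j)}(g'),\quad\text{and likewise for }F,
\label{leib}\\
E^{(m)}F^{(m')}g=\sum_{i\ge0}\qb{w+m-m'}{i}F^{(m'-i)}E^{(m-i)}g.\label{kac}
\end{gather}

Let $R$ be the subalgebra generated by the brackets
$(ij)=v^{-1}x_iy_j-vy_ix_j$. They are killed by all $E^{(m)},F^{(m)}$ with $m>0$,
and $(ii)=0$, $(ji)=-(ij)$. Let $Z$ be generated by
\[ X_i=x_i^\ell,\qquad Y_i=y_i^\ell . \]
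These are killed by $E$ and $F$. By (\ref{rel}) and \cite[Eq.~(6)]{Le}, $X_i$
commutes with all $x_j$, and with all $y_j$ up to the sign $q^\ell$. The same
holds for $Y_i$ with $x$ and $y$ exchanged.

\subsection{\it Free modules and the transfer}

A {\it module} is a finite-dimensional space $M$, graded by integral weights,
with operators $E,F$ of degrees $2,-2$ such that $E^\ell=F^\ell=0$ and
$[E,F]=[w]$ on weight $w$. Tensor products are formed by the rule above. If
$S=\bigoplus S_m$ is the quantum plane $xy=qyx$, then
$H_a=S_{a_1}\otimes\dots\otimes S_{a_n}$.

Elements of $M^c=\ker E\cap\ker F$ are called {\it constants}. Their weights are
divisible by $\ell$. Let $M^\circ$ be the sum of the weight spaces with
$e\ell\mid w$. The {\it invariants} are $M^{Inv}=M^c\cap M^\circ$.

The {\it transfer} $\Lambda$ is $F^{\ell-1}E^{\ell-1}$ on weights divisible by
$\ell$, and $0$ on the other weights. The cases $m=1$ and $m'=1$ of (\ref{kac})
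give
\[ E\Lambda=F\Lambda=\Lambda E=\Lambda F=0 . \]
So we can define two additive functors, which are Tate cohomology groups:
\[ \Phi(M)=M^c/\Lambda M,\qquad \Psi(M)=\ker\Lambda/(EM+FM). \]
We call $M$ {\it $E$-free} if all Jordan blocks of $E$ have length $\ell$, and
{\it free} if it is $E$-free and $F$-free. If $M$ is $E$-free, so is its tensor
product with any $M'$, in either order, as one sees by filtering $M'$ by weights.
The same holds for $F$. By (\ref{act}), $S_h$ is simple for $h<\ell$, the module
$S_{\ell-1}$ is free, and for $0\le h<\ell$
\begin{equation}\label{jordan}
S_{\ell\beta+h}=x^{\ell\beta}S_h\oplus(\text{$E$-free})
=y^{\ell\beta}S_h\oplus(\text{$F$-free})
\end{equation}
as modules over $E$ and over $F$, respectively. The next lemma is standard.

\begin{Le}\label{free}
A free module $M$ is projective and injective, and $\Phi(M)=\Psi(M)=0$.
\end{Le}
\begin{pf}
Let $P_w$ be the universal module generated by a vector $g$ of weight $w$. It is
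projective, and by the PBW theorem both $F^iE^jg$ and $E^iF^jg$, $0\le i,j<\ell$,
are bases. So $P_w$ is free. Its constants are multiples of
$F^{\ell-1}E^{\ell-1}g$, and $g$ spans $P_w/(EP_w+FP_w)$. Both spaces vanish
unless $\ell\mid w$. Hence $\Phi(P_w)=\Psi(P_w)=0$.

Map a sum of modules $P_w$ onto $M$. The kernel $M'$ is free. A vector $g$ of top
weight in $M$ generates a submodule $\Delta$ with basis $F^ig$, $0\le i<\ell$, and
$M/\Delta$ is $F$-free. Thus $M$ is filtered by modules of the form $\Delta$.
Every extension $0\to M'\to M''\to\Delta\to0$ splits. Indeed, if $g''$ lifts $g$,
then $Eg''\in M'$ is killed by $E^{\ell-1}$, so $Eg''=Eg'$ with $g'\in M'$, and
$g\mapsto g''-g'$ is a splitting. Therefore $\operatorname{Ext}^1(M,M')=0$, and $M$
is a summand of a sum of $P_w$'s. Injectivity follows by the duality which
preserves weights and transposes $E$ into $F$.
\end{pf}

\subsection{\it Planar maps}

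Put $V^m=S_1^{\otimes m}$. The cup $\cup:V^0\to V^2$ sends $1$ to
$v^{-1}x\otimes y-vy\otimes x$. The cap $\cap:V^2\to V^0$ sends $x\otimes y$ to
$-v^{-1}$, $y\otimes x$ to $v$, and $x\otimes x$, $y\otimes y$ to $0$. They are
module maps and obey the Temperley--Lieb relations with loop value $-[2]$. A
{\it planar map} is a linear combination of composites of cups and caps at
adjacent positions. A {\it planar vector} is the image of $1\in V^0$ under a
planar map.

For a sequence $\mathbf i=(i_1,\dots,i_m)$ let $\mu_{\mathbf i}:V^m\to H$ attach
these indices to the $m$ letters and multiply. For the nondecreasing sequence of
multidegree $a$ we write $\mu_a$. It maps onto $H_a$.

\begin{Le}\label{planar}
(i) If $\mathbf j$ is a rearrangement of $\mathbf i$, then
$\mu_{\mathbf j}=\mu_{\mathbf i}\phi$ with $\phi$ planar.

(ii) Given $\mathbf i$ and a planar $\phi:V^h\to V^m$, there are
$\rho_c,\rho'_c\in R$ with
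\[ \mu_{\mathbf i}\phi(g)=\sum_{|c|=h}\rho_c\,\mu_c(g)=\sum_{|c|=h}\mu_c(g)\,\rho'_c \]
for all $g\in V^h$ that are killed by every cap.

(iii) If $\mathbf i$ has multidegree $a$, then $\mu_{\mathbf i}$ maps the planar
vectors onto $R_a$.
\end{Le}
\begin{pf}
The relations (\ref{rel}) say that
$\mu_{(j,i)}=\mu_{(i,j)}(q^2+q\,{\cup}{\cap})$ for $i<j$. The last factor has the
inverse $q^{-2}+q^{-1}{\cup}{\cap}$. This gives (i).

For (ii) we may assume that $\mathbf i$ is nondecreasing and that $\phi$ is a
composite in which all caps act before all cups. If there is a cap, then
$\phi(g)=0$. Otherwise the last cup gives a bracket $(ij)$, with indices $\le i$
on its left and $\ge j$ on its right. By \cite[Lemma 3.1]{Le} it can be moved to
either end at the cost of a power of $q$ that depends only on the indices.
Induction proves (ii). Part (iii) follows from (ii) with $h=0$ and from (i),
since a product of brackets is some $\mu_{\mathbf j}(\cup\otimes\dots\otimes\cup)$.
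\end{pf}

For $0\le h<\ell$ we have the planar Jones--Wenzl idempotent $J_h$ of $V^h$
\cite{We}. It kills all cups, it is killed by all caps, and the image of $J_h-1$
lies in the sum of the images of the cups. Hence multiplication identifies
$J_hV^h$ with $S_h$. For $1\le h\le\ell-2$, Wenzl's recursion has the form
$J_h\otimes1=J_{h+1}+\iota J_{h-1}\pi$ with planar $\iota,\pi$. By induction on $m$,
\begin{equation}\label{id}
1_{V^m}=\sum\iota\,J_h\,\pi+\sum\iota\,(J_{\ell-1}\otimes1)\,\pi .
\end{equation}
Here the planar maps $\iota,\pi$ and the numbers $h\le\ell-2$ vary from term to
term. The terms of the second sum factor through free modules.

\begin{Le}\label{fusion}
(i) For reduced $r$, the module $H_r$ is a direct sum of modules $S_h$,
$h\le\ell-2$, and a free module.

(ii) Let $0\le h,h'<\ell$. Then $S_{h'}\otimes S_h$ has one summand
$S_{h+h'-2u}$ for each $u$ with $0\le u\le\min(h,h')$ and $h+h'-u\le\ell-2$. The
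complement is free, of dimension $\ell$ times the number of the remaining $u$.
\end{Le}
\begin{pf}
$H_r$ is the summand of $V^{|r|}$ cut out by $J_{r_1}\otimes\dots\otimes J_{r_n}$.
So (i) follows from (\ref{id}) and the Krull--Schmidt theorem.

Let $\chi_m\in\mathbb Z[t^{\pm1}]$ be the character of $S_m$. Then
$\chi_h\chi_{h'}=\sum_u\chi_{h+h'-2u}$. For the remaining $u$ the numbers
$h+h'-2u$ lie symmetrically about $\ell-1$, and
$\chi_{\ell-1+i}+\chi_{\ell-1-i}=(t^i+t^{-i})\chi_{\ell-1}$. The character of a
free module is divisible by $\chi_{\ell-1}$, whereas no nonzero combination of
$\chi_0,\dots,\chi_{\ell-2}$ is. Thus (ii) follows from (i).
\end{pf}

\section{THE INVARIANTS OF THE ALGEBRA $H_I$}

\subsection{\it Values}

Order the exponents $(d,u)$ of a fixed multidegree lexicographically by
$(u_1,u_2,\dots)$. Let $\lead(g)$ be the largest exponent occurring in $g$. By
(\ref{rel}) we have $\lead(gg')=\lead(g)+\lead(g')$. For $i<j$ the leading
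monomial of $(ij)$ is $y_ix_j$.

\begin{De}\rm
For homogeneous $g\ne0$ let $\nu(g)$ be the largest $\nu$ with $E^{(\nu)}g\ne0$,
and put $g^+=E^{(\nu(g))}g$. The {\it value} of $g$ is
$\val(g)=(\nu(g),\lead(g^+))$.
\end{De}

By (\ref{leib}), values add under multiplication. The value determines the
multidegree and the weight. Order the values of a given multidegree and weight
lexicographically. Elements with distinct values are linearly independent. If
$\val(g)=\val(g')$, then for a suitable scalar $\lambda$ the element $g-\lambda g'$
is zero or has smaller value. Consequently, {\it choosing in a graded subspace one
element for each value taken on it gives a basis}.

An exponent $(d,u)$ is a {\it ballot exponent} if
$d_1+\dots+d_i\le u_1+\dots+u_{i-1}$ for all $i$. Equivalently, each letter $x$
can be paired with its own letter $y$ of smaller index.

\begin{Le}\label{values}
The values taken on $H$ are the pairs $(\nu,p)$, where $p$ is a ballot exponent
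of some weight $w$ and $0\le\nu\le w$. This also holds for $\ell=\infty$.
\end{Le}
\begin{pf}
Pair the letters of $p$, and replace each pair by a bracket. Change $\nu$ of the
$w$ unpaired letters $y_i$ into $x_i$. Since $\nu(x_i)=1$ and $x_i^+\sim y_i$, the
product has value $(\nu,p)$. The ballot condition in multidegree $a$ reads
$0\le d_i\le\min(a_i,\sum_{j<i}(u_j-d_j))$, which is the classical
Clebsch--Gordan rule. So the number of pairs $(\nu,p)$ is
$\prod(a_i+1)=\dim H_a$, and there are no other values.
\end{pf}

Write $y^a=y_1^{a_1}\cdots y_n^{a_n}$, and similarly $X^b$, $Y^b$. By (\ref{act})
and (\ref{leib}),
\[ F^{(m)}(y^a)=\sum_{|d|=m}v^*\prod_i\qb{a_i}{d_i}x_i^{d_i}y_i^{a_i-d_i}. \]
For reduced $r$ with $|r|\ge\ell-1$, let $p_r$ be the exponent obtained from $y^r$
by changing the last $\ell-1$ letters into $x$'s. The binomials are nonzero when
$d_i\le a_i<\ell$. Hence
\begin{equation}\label{pr}
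F^{\ell-1}(y^{\ell b+r})\sim Y^bF^{\ell-1}(y^r),\qquad \lead F^{\ell-1}(y^r)=p_r .
\end{equation}

\begin{De}\label{deft}\rm
Let $a=\ell b+r$ with $|r|=(\kappa+2)\ell-2$, $\kappa\ge0$, and put
$k=\kappa+|b|$. For $0\le s\le k$ let $m_{a,s}$ be the monomial obtained from
$y^a$ by changing the first $(s+1)\ell-1$ letters into $x$'s. We put
\[ t_{a,s}=F^{\ell-1}E^{\ell-1}(m_{a,s}). \]
This is a constant of degree $(k+2)\ell-2$ and weight $(k-2s)\ell$.
\end{De}

\begin{Le}\label{const}
(i) If $g\neq0$ is a homogeneous constant, then $\ell\mid\nu(g)$ and $Fg^+=0$.

(ii) We have $t_{a,s}\ne0$ and $\val(t_{a,s})=(s\ell,\ (0,\ell b)+p_r)$.
\end{Le}
\begin{pf}
If $Eg=0$ and $\ell\nmid m$, then $E^{(m)}g=[m]^{-1}E^{(m-1)}Eg=0$. Together with
(\ref{kac}) this proves (i). Applied to $g=E^{\ell-1}m_{a,s}$, the same two facts
give
\[ E^{(s\ell)}t_{a,s}=F^{\ell-1}E^{(s\ell)}E^{\ell-1}m_{a,s}. \]
Now $E^{(s\ell)}E^{\ell-1}=[s\ell+1]\cdots[s\ell+\ell-1]\,E^{((s+1)\ell-1)}$, and
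the scalar is nonzero. By (\ref{leib}) the last operator sends $m_{a,s}$ to
$v^*y^a$. So $E^{(s\ell)}t_{a,s}\sim F^{\ell-1}(y^a)$, which is described by
(\ref{pr}). Finally $\nu(t_{a,s})\le s\ell$ by (i), because $t_{a,s}$ has degree
$(s+1)\ell-1$ in the $x$'s.
\end{pf}

\subsection{\it The kernel of $F$}

\begin{De}\rm
Let $(d,u)$ be an exponent, and let $\bar u_i\in\{0,\dots,\ell-1\}$ be the
remainder of $u_i$ modulo $\ell$. Put
\[ h_n=0,\qquad h_{i-1}=h_i+d_i-\bar u_i . \]
The {\it cut} is the largest index $c$ with $h_c+d_c\ge\ell-1$, if there is one.
The exponent is {\it admissible} if $\bar u_i\le h_i$ for all $i\ge c$, or for all
$i$ if there is no cut.
\end{De}

\begin{Le}\label{factor}
An admissible exponent is a sum of leading exponents of brackets, of elements
$Y_i$ and of elements $x_i$, and of at most one $p_r$. For an admissible ballot
exponent of weight divisible by $\ell$, no $x_i$ is needed.
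\end{Le}
\begin{pf}
Take out all possible factors $Y_i$ at the indices $i\ge c$, or at all indices if
there is no cut. Run through $i=n,n-1,\dots$, stopping before the cut. On reaching
$i$ there are $h_i\le\ell-2$ unpaired $x$'s of larger index. Pair the $\bar u_i$
remaining letters $y_i$ with some of them.

If there is no cut, this leaves $h_0\le\ell-2$ letters $x$. The weight is
$\equiv-h_0\pmod \ell$, so both assertions follow.

If there is a cut $c$, reserve the $h_c$ unpaired $x$'s, together with
$\ell-1-h_c$ letters $x_c$ and the $\bar u_c$ letters $y_c$. At most $\ell-1$
reserved letters have index $c$, since $\bar u_c\le h_c$. Keep the other $x$'s of
index $\le c$ as single factors or, in the ballot case, pair them with $y$'s of
smaller index. From the unpaired $y$'s of index $<c$ take out all possible
factors $Y_i$, and reserve the rest. The reserved letters form an exponent $p_r$
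with $r$ reduced.
\end{pf}

\begin{Sa}\label{kerF}
The leading exponents of the nonzero homogeneous elements of $\ker F$ are exactly
the admissible exponents.
\end{Sa}
\begin{pf}
The kernel of $F$ is a subalgebra containing the brackets, $Y_i$, $x_i$ and
$F^{\ell-1}(y^r)$. By Lemma \ref{factor} every admissible exponent occurs. It
remains to show that their number in multidegree $a$ equals the number of Jordan
blocks of $F$ on $H_a$.

Consider the admissible exponents $(d_j,u_j)_{j>i}$ for
$S_{a_{i+1}}\otimes\dots\otimes S_{a_n}$. We claim that those with a cut count the
blocks of length $\ell$, and that those without a cut and with $h_i=h$ count the
blocks of length $h+1<\ell$. This is clear for $i=n$. We pass from $i$ to $i-1$.

A block of length $\ell$, tensored with $S_{a_i}$, gives $a_i+1$ blocks of length
$\ell$. Correspondingly, all $a_i+1$ extensions of an admissible exponent with a
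cut are admissible.

A block of length $h+1<\ell$ is $S_h$ up to a shift of weights, which does not
affect Jordan types of tensor products. The admissible extensions are given by
$\bar u_i\le h$. There are $b_i(h+1)$ of them with $u_i<\ell b_i$. For these
$d_i\ge\ell-\bar u_i$, so they have the cut $i$. They match the $b_i(h+1)$ blocks
of length $\ell$ that come from the $F$-free part of $S_{a_i}$ in (\ref{jordan}).
The other extensions have $u_i=\ell b_i+\bar u_i$ with
$0\le\bar u_i\le\min(h,r_i)$. They have a cut if and only if
$h+r_i-\bar u_i\ge\ell-1$, and otherwise $h_{i-1}=h+r_i-2\bar u_i$. By Lemma
\ref{fusion}(ii) they match the blocks of $S_{r_i}\otimes S_h$.
\end{pf}

\subsection{\it The main Theorem}

Let $p$ be an admissible ballot exponent of weight $k\ell$, and let $0\le s\le k$.
Fix a decomposition of $p$ as in Lemma \ref{factor}. It consists of a product
$\rho$ of brackets, a monomial $Y^b$, and possibly one $p_r$. In the last case the
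weight of $p_r$ is divisible by $\ell$ and larger than $-\ell$, so
$|r|=(\kappa+2)\ell-2$ with $\kappa\ge0$. If there is no $p_r$, put $\kappa=0$. Then
$k=|b|+\kappa$.

Write $s=s'+s''$ with $0\le s'\le|b|$ and $0\le s''\le\kappa$. Let $z$ arise from
$Y^b$ by changing $s'$ factors $Y_i$ into $X_i$. We put
\[ g_{p,s}=z\,\rho\,t_{r,s''}, \]
omitting the last factor if there is no $p_r$.

\begin{Th}\label{basis}
The elements $g_{p,s}$, where $p$ is an admissible ballot exponent of weight
$k\ell$, $0\le s\le k$ and $e\mid k-2s$, form a basis of $H^{Inv}$.
\end{Th}
\begin{pf}
The element $g_{p,s}$ is a constant of weight $(k-2s)\ell$, hence an invariant. By
Lemma \ref{const}(ii) its value is $(s\ell,p)$. Conversely, every nonzero
homogeneous invariant has such a value, by Lemma \ref{values}, Lemma
\ref{const}(i) and Proposition \ref{kerF}.
\end{pf}

\begin{Th}\label{main}
Let $\kk$ be any field and $v\in\kk^\times$. If $\ell=\infty$, the brackets
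generate $H^{Inv}$. If $\ell<\infty$, the following elements form a minimal
generating set of $H^{Inv}$:
\begin{itemize}
\item[\rm(I)] the brackets $(ij)$ with $i<j$;
\item[\rm(II)] the monomials $X^b$ and $Y^b$ with $|b|=e$ and, if $e>1$, the
monomials $X_iY_j$ with $i\le j$;
\item[\rm(III)] the transfers $t_{a,s}$ of Definition \ref{deft} with
\[ \kappa\ge1,\qquad e\mid k-2s,\qquad |b|<e,\qquad
s\in\{0,k\}\ \text{ if }\ |b|\ge2 . \]
\end{itemize}
\end{Th}

For $e=1$ the list is simply $(ij)$, $x_i^\ell$, $y_i^\ell$, and $k+1$ transfers
for each reduced multidegree of total degree $(k+2)\ell-2$ with $k\ge1$.

\begin{pf}
If $\ell=\infty$, a homogeneous invariant has weight $0$ and $\nu=0$. By Lemma
\ref{values} its value is that of a product of brackets. Now let $\ell<\infty$.

{\it Generation.} It suffices to write each value in Theorem \ref{basis} as a sum
of values of listed elements. If $\kappa=0$, then $p_r$ is a sum of leading
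exponents of brackets: its $i$-th $y$ and its $i$-th $x$ have different indices,
since $r$ is reduced. So after removing brackets we are left with
\[ (s\ell,(0,\ell b)),\quad k=|b|,\qquad\text{or}\qquad
(s\ell,(0,\ell b)+p_r),\quad k=|b|+\kappa,\ \kappa\ge1, \]
where $0\le s\le k$ and $e\mid k-2s$. The following steps preserve this form.
\begin{itemize}
\item If $|b|\ge2$ and $0<s<k$, subtract the value of a suitable $X_iY_j$,
$i\le j$.
\item If $|b|\ge e$ and $s\ge e$ (or $k-s\ge e$), subtract the value of $X^{b'}$
(or $Y^{b'}$), where $b'\le b$ and $|b'|=e$.
\end{itemize}
When no step is possible, we have $s\in\{0,k\}$ if $|b|\ge2$, and therefore
$|b|<e$. In the first form this forces $k=0$. In the second form we have reached
the value of an element of type (III).

{\it Minimality.} No two listed elements share both multidegree and weight. So it
suffices to show that none of them is a combination of products of two or more
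listed elements. For $\val(g)=(\nu,(d,u))$ put $o(g)=|d|$. This number is additive
on products. As $o(g)+\nu(g)$ is the degree of $g$ in the $x$'s, we have
$o(g+g')\ge\min(o(g),o(g'))$ in a fixed multidegree and weight. On the types (I),
(II), (III) the function $o$ equals $1$, $0$, $\ell-1$.

Brackets have the least possible degree. An expression for an element of type
(II) would have to contain a product with $o=0$, all of whose factors are of type
(II). Degrees allow this only for $e=4$ and two factors $X_iY_j$. But such a
product has weight $0$, unlike $X^b$ and $Y^b$.

Let $t_{a,s}$ be of type (III), and consider a product of at least two listed
elements with the same multidegree and weight. We show that it has $o\ge\ell$,
which finishes the proof. If it has no factor of type (III), its brackets have
total multidegree $\equiv r\pmod\ell$. There are then at least
$|r|/2\ge(3\ell-2)/2\ge\ell$ of them. If it has a factor of type (III) and another
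of type (I) or (III), then again $o\ge\ell$. In the remaining case it has one
factor of type (III), and the others are of type (II). Together these contain at
most $|b|<e$ letters $X,Y$, so they have the form $X_iY_j$. Then $|b|\ge2$, and
counting $x$'s and $y$'s gives $0<s<k$. This is excluded in (III).
\end{pf}

\begin{Co}\label{degree}
Let $\ell<\infty$. The algebra $H^{Inv}$ is generated by $R$ and $Z^\circ$ if and
only if $n\le3$. The largest degree in a minimal homogeneous generating set is
$e\ell$ for $1\le n\le3$. For $n\ge4$ it is
\[ \ell\Big(e\Big\lceil\frac{\kappa_n}{e}\Big\rceil+2\Big)-2,\qquad\text{where }\
\kappa_n=\Big\lfloor\frac{n(\ell-1)+2}{\ell}\Big\rfloor-2 . \]
\end{Co}
\begin{pf}
The possible $\kappa$ in (III) are $1,\dots,\kappa_n$, and $\kappa_n\ge1$ means
$n\ge4$. In (III) either $e\mid k$ and $k<\kappa_n+e$, or else $e=4$, $k$ is even
and $k\le\kappa_n+1$. In both cases $k\le e\lceil\kappa_n/e\rceil$. Equality is
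attained with $\kappa=\kappa_n$ and $s=0$.
\end{pf}

\section{COEFFICIENTS OF FORMS}

The new generators have a simple meaning for binary forms. Adjoin a smallest
index $0$ and expand the split form
\[ f_a=(01)^{a_1}(02)^{a_2}\cdots(0n)^{a_n}=\sum_i x_0^{|a|-i}y_0^i\,C_i . \]
Unlike \cite[Section 4]{Le}, we do not take out binomial coefficients, since they
may vanish.

\begin{Sa}
Let $a,k,s$ be as in Definition \ref{deft}. Then $C_{(s+1)\ell-1}$ is a constant.
If $\binom ks\ne0$ in $\kk$, it has the same value as $t_{a,s}$. In characteristic
zero these coefficients may therefore replace the transfers in Theorems
\ref{basis} and \ref{main}.
\end{Sa}
\begin{pf}
In a term of the expanded product, the leftmost $y_0$ is preceded only by letters
$x_0$ and $y_i$, so it survives the reordering. Hence $C_0=v^*y^a$. Over
$\mathbb Z[v^{\pm1}]$ the equation $Ff_a=0$ gives $FC_i=-v^*[i+1]C_{i+1}$. Thus
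$C_i=\pm v^*F^{(i)}(y^a)$.

For $i=(s+1)\ell-1$ both $[i+1]$ and $[|a|-i+1]$ vanish. So $FC_i=0$, and $EC_i=0$
by (\ref{kac}). Again by (\ref{kac}),
\[ E^{(s\ell)}F^{(i)}(y^a)=\qb{(k+1)\ell-1}{s\ell}F^{(\ell-1)}(y^a). \]
By the $q$-Lucas theorem the binomial is a nonzero multiple of $\binom ks$. We
conclude as in Lemma \ref{const}. The proofs of the two theorems use only that the
$t_{a,s}$ are constants with these values.
\end{pf}

\begin{Ex}\rm
Let $q\in\mathbb C$ be a primitive $2\ell$-th root of unity, so that $e=4$. For
$n=1$ the generators are $X_1^4$, $Y_1^4$, $X_1Y_1$, in agreement with
\cite[Proposition 5.4]{Le}. For $\ell=3$ and $n=4$ there are, besides types (I)
and (II), $16$ generators of degree $10$ and $160$ of degree $16$.
\end{Ex}

\begin{Ex}\rm
Let $v\in\mathbb C$ be a primitive cube root of unity and $n=4$. Then $\ell=3$,
$e=1$, and there are $22$ generators. They are the six brackets, the eight cubes
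$x_i^3,y_i^3$, and the coefficients $C_2,C_5$ of the four forms $f_a$ of degree
seven, with $a$ a permutation of $(2,2,2,1)$.
\end{Ex}

\section{RELATIONS AND DEPTH}

\subsection{\it Invariants modulo transfers}

We first record $\Phi$ and $\Psi$ for the quantum plane. By (\ref{act}) the
constants of $S$ are spanned by the $x^dy^u$ with $d\equiv u\equiv0\pmod\ell$.
The transfer sends each monomial to a multiple of itself which is a constant,
and it kills constants. Hence $\Lambda S=0$ and $\Phi(S)=S^c$. By (\ref{act})
again, $\Psi(S)$ has as a basis $1$ and the $x^dy^u$ with $d\equiv u\equiv-1$.

Let $\Xi$ be generated by $\xi_1,\dots,\xi_n$ with $\xi_j\xi_i=q^2\xi_i\xi_j$ for
$i<j$. By (\ref{rel}) there is an equivariant algebra map
\[ \sigma:H\to S\otimes\Xi,\qquad x_i\mapsto x\otimes\xi_i,\quad
y_i\mapsto y\otimes\xi_i . \]
It kills the brackets and maps $H_a$ onto a copy of $S_{|a|}$.

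Call a map of modules {\it stable} if it is surjective with free kernel. By Lemma
\ref{free}, a stable map splits and induces isomorphisms on $\Phi$ and $\Psi$. It
remains stable after tensoring with any module.

\begin{Le}\label{stable}
The multiplication $H_{\ell b}\otimes H_r\to H_{\ell b+r}$ and the map
$\sigma:H_{\ell b}\to S_{\ell|b|}$ are stable.
\end{Le}
\begin{pf}
The first map is onto by Lemma \ref{planar}(i). It sends the $E$-submodule
$X^b\otimes H_r$ isomorphically onto $X^bH_r$. By (\ref{jordan}) the quotients by
these submodules are $E$-free. So the kernel is the kernel of a surjection of
$E$-free modules, and is $E$-free. For $F$ use $Y^b$. For $\sigma$ use the lines
$\kk X^b$ and $\kk Y^b$ in the same way.
\end{pf}

Let $\omega\in V^{2\ell-2}$ be the planar vector obtained from $\ell-1$ nested cups
by applying $J_{\ell-1}$ to the left half. It is a nonzero constant of the free
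module $S_{\ell-1}\otimes V^{\ell-1}$, hence a transfer. Every transfer of weight
$0$ in $V^{2\ell-2}$ is a multiple of $F^{\ell-1}(y\otimes\dots\otimes y)$. So
$\omega$ spans these transfers, and it is killed by all caps. In particular,
$\Lambda g\in R$ for every $g\in H$ of degree $2\ell-2$ and weight $0$. Put
\[ N=\sum_{|c|=2\ell-2}R\,\mu_c(\omega)\ \subseteq\ R\cap\Lambda H . \]

\begin{Sa}\label{tate}
(i) $R_a\subseteq N$ if some $a_i\ge\ell-1$.

(ii) Multiplication induces an isomorphism $\sigma(Z)\otimes R/N\cong\Phi(H)$.

(iii) $\Psi(H)$ is spanned by $R$ and by the elements $zg\rho$, where $z\in Z$ is a
monomial, $\rho\in R$, and $g\in\ker\Lambda$ has degree $2\ell-2$ and weight $0$.
\end{Sa}
\begin{pf}
If $g$ is a planar vector, then $(J_{\ell-1}\otimes1)g$ arises from
$\omega\otimes g$ by $\ell-1$ nested caps. It is thus the image of $\omega$ under a
planar map. By Lemma \ref{planar}(ii),
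\begin{equation}\label{inN}
\mu_{\mathbf i}\,\phi\,(J_{\ell-1}\otimes1)g\in N
\qquad\text{for all $\mathbf i$ and all planar $\phi$.}
\end{equation}

(i) Choose $\mathbf i$ of multidegree $a$ that begins with $\ell-1$ equal indices.
Then $\mu_{\mathbf i}=\mu_{\mathbf i}(J_{\ell-1}\otimes1)$. Apply (\ref{inN}) and
Lemma \ref{planar}(iii).

(ii) We first show that $\Phi(H_r)=R_r/N_r$ for reduced $r$. Identify $H_r$, via
$\mu_r$, with the image of $J_{r_1}\otimes\dots\otimes J_{r_n}$. Then $R_r$
consists of the planar vectors in this image. Apply (\ref{id}) to a constant
$g\in H_r$. The second sum gives transfers, by Lemma \ref{free}. In the first sum
only $h=0$ contributes, and it gives planar vectors. So $R_r$ maps onto
$\Phi(H_r)$. If $g$ is both a planar vector and a transfer, the first sum vanishes
because $\Lambda S=0$, and $g\in N$ by (\ref{inN}).

Now let $\beta=|b|$. The natural map
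\[ S_{\ell\beta}^c\otimes\Phi(M)\to\Phi(S_{\ell\beta}\otimes M) \]
is bijective for free $M$, as both sides vanish. It is also bijective for
$M=S_h$ with $h\le\ell-2$, since the right side is $\Phi(S_{\ell\beta+h})$ by Lemma
\ref{stable} with $n=1$. By Lemma \ref{fusion}(i) it is bijective for $M=H_r$.
Lemma \ref{stable} gives
\[ \Phi(H_{\ell b+r})\cong\Phi(H_{\ell b}\otimes H_r)
\cong S_{\ell\beta}^c\otimes R_r/N_r . \]
Here $z\rho$ corresponds to $\sigma(z)\otimes\rho$, and
$\sigma(Z\cap H_{\ell b})=S_{\ell\beta}^c$. Together with (i) this proves (ii).

(iii) By Lemma \ref{stable} and (\ref{id}), the space $\Psi(H_{\ell b+r})$ is
spanned by the images of the spaces
\[ \Psi(H_{\ell b}\otimes S_h)\cong\Psi(S_{\ell|b|+h}),\qquad h\le\ell-2, \]
under maps $g'\otimes g''\mapsto g'\,\mu_r\iota(g'')$ with $\iota$ planar. If $b=0$,
only $h=0$ contributes, and the image lies in $R$.

If $b\ne0$, only $h=\ell-2$ contributes. Choose $i$ with $b_i>0$, and regard
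$S_\ell$ as the space of forms of degree $\ell$ in $x_i,y_i$. The map
$S_\ell\otimes S_{\ell-2}\to S_{2\ell-2}$ splits. So $x^{\ell-1}y^{\ell-1}$ has a
preimage $g_0$ of weight $0$ with $\Lambda g_0=0$. By the description of $\Psi(S)$,
the elements $zg_0$ with monomials $z\in Z$ of the complementary multidegree span
$\Psi(H_{\ell b}\otimes S_{\ell-2})$. By Lemma \ref{planar}(ii) the image of $zg_0$
in $H$ is $\sum_c z\,g_c\,\rho'_c$. Here $g_c$ is the image of $g_0$ under the
module map $g'\otimes g''\mapsto g'\mu_c(g'')$, so that $\Lambda g_c=0$.
\end{pf}

\subsection{\it The second fundamental theorem}

The algebra $Z^\circ$ commutes with $R$. Indeed, if $q^\ell\ne1$, then $e=4$ and
the monomials of $Z^\circ$ have an even number of factors. So multiplication is an
algebra map from $A=Z^\circ\otimes R$ to $H^{Inv}$. In the expansion of $(ij)^\ell$
in \cite[Lemma 3.3(ii)]{Le} only the two extreme terms survive, and for $i<j$
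\[ (ij)^\ell=v^{\ell(\ell-2)}(X_iY_j-X_jY_i). \]
Apart from this identity and the formal properties of the transfer, the only
relations needed over $A$ lie in degrees $0$ and $2\ell-2$.

\begin{Th}\label{sft}
The algebra $H^{Inv}$ is obtained from $A$ by adjoining symbols $\tau(g)$, which
are linear in $g\in H^\circ$ and stand for $\Lambda g$, subject only to the
following relations:
\begin{itemize}
\item[\rm(a)] $\tau(g)=0$ for $g\in H^\circ\cap(EH+FH)$;
\item[\rm(b)] $\alpha\,\tau(g)\,\alpha'=\tau(\alpha g\alpha')$ for
$\alpha,\alpha'\in A$;
\item[\rm(c)] $\tau(g)\,\tau(g')=\tau(g\,\Lambda g')$;
\item[\rm(d)] $\tau(1)=0$, and $\tau(g)=1\otimes\Lambda g$ for $g$ of degree
$2\ell-2$ and weight $0$;
\item[\rm(e)] $1\otimes(ij)^\ell=v^{\ell(\ell-2)}(X_iY_j-X_jY_i)\otimes1$ for $i<j$.
\end{itemize}
\end{Th}
\begin{pf}
Let $B$ be the algebra so presented. The relations hold in $H^{Inv}$, since $E$
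and $F$ commute with multiplication by invariants on either side. The resulting
map $B\to H^{Inv}$ is onto by Theorem \ref{main}. By (b) and (c), every element of
$B$ has the form $\alpha+\tau(g)$. Suppose that such an element maps to $0$.

Then $\alpha$ maps into $\Lambda H$. By Proposition \ref{tate}(ii),
\[ \alpha\in(Z^\circ\cap\ker\sigma)\otimes R+Z^\circ\otimes N . \]
We have $\sigma(X^bY^{b'})=x^{\ell|b|}y^{\ell|b'|}\otimes\xi^{\ell(b+b')}$. So the
ideal $Z^\circ\cap\ker\sigma$ of $Z^\circ$ is generated by the elements
$X_iY_j-X_jY_i$. By (e) and Proposition \ref{tate}(i) we may assume that
$\alpha\in Z^\circ\otimes N$. By (d) and (b), $\alpha$ then lies in $\tau(H^\circ)$.

Our element is therefore $\tau(g')$ for some $g'\in H^\circ$ with $\Lambda g'=0$.
Express $g'$ by Proposition \ref{tate}(iii). Comparing weights, we may take all
$z$ in $Z^\circ$. Now (a), (b) and (d) give $\tau(g')=0$.
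\end{pf}

The polynomial ring
\[ C=\kk[X_1^e,Y_1^e,\dots,X_n^e,Y_n^e]\subseteq H^{Inv} \]
is central in $H$. The module $H^\circ$ is free over $C$ on those of its monomials
whose exponents are all less than $e\ell$. So finitely many symbols $\tau(g)$ and
finitely many of the relations suffice. We do not claim that this presentation
is minimal.

\subsection{\it The depth}

\begin{Th}
For $\ell<\infty$ the $C$-module $H^{Inv}$ has depth $\min(2n,n+3)$. In
particular it is Cohen--Macaulay, that is, free over $C$, if and only if $n\le3$.
\end{Th}
\begin{pf}
For $n=1$ the module $H^{Inv}=Z^\circ$ is free. Let $n\ge2$. View the free module
$P=S_{\ell-1}\otimes S_{\ell-1}$ as the part of multidegree $(\ell-1,\ell-1)$ in two
pairs of variables, and put $W=P/\kk\,(12)^{\ell-1}$.

The map $\sigma:W\to S_{2\ell-2}$ is stable. Indeed, $P$ is $E$-free, so the
constant $(12)^{\ell-1}$ is the end of the Jordan block of $E$ generated by
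$x_1^{\ell-1}x_2^{\ell-1}$. The image of this block in $W$ has an $E$-free quotient,
and it maps isomorphically onto $x^\ell S_{\ell-2}$. The same holds for $F$ and $y$,
and we conclude as in Lemma \ref{stable}.

Put $B_i=(H\otimes W^{\otimes i})^{Inv}$ and
$L_i=(H\otimes W^{\otimes i}\otimes P)^{Inv}$. Let $T_i\subseteq B_i$ consist of the
transfers, and put $\Phi_i=B_i/T_i$. These are finitely generated $C$-modules. By
Lemma \ref{free} all elements of $L_i$ are transfers. Hence we have exact sequences
\begin{equation}\label{seq}
0\to B_i\to L_i\to T_{i+1}\to0,\qquad 0\to T_i\to B_i\to\Phi_i\to0 .
\end{equation}
By the same lemma the functor $M\mapsto(M\otimes W^{\otimes i}\otimes P)^{Inv}$ is
exact. The generators of $C$ form a regular sequence on $H$, and they commute with
$E,F,K$. So they form a regular sequence on $L_i$, and $\depth L_i=2n$.

Next, $\Phi_i\cong\Phi(H\otimes S_{2\ell-2}^{\otimes i})^\circ$. The module in
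parentheses is a part of the braided algebra on $n+i$ pairs of variables. Apply
Proposition \ref{tate}(i),(ii) to that algebra. It shows that $\Phi_i$ is a finite
sum of copies of the $C$-direct summand $D_i^\circ$ of
\[ D_i=\bigoplus_{\beta\ge0}\kk[X,Y]_{\beta+i}\otimes\kk[\eta_1,\dots,\eta_n]_\beta
=\bigoplus_{\beta\in\mathbb Z}
H^0\big(\mathbb P^1\times\mathbb P^{n-1},\mathcal O(\beta+i,\beta)\big). \]
Here $X_j^e$ and $Y_j^e$ act as $(X\eta_j)^e$ and $(Y\eta_j)^e$. Moreover
$\Phi_1\ne0$, because $S_{\ell-2}\otimes S_{\ell-2}$ has a summand $S_0$ by Lemma
\ref{fusion}(ii).

The Segre ring $D_0$ is finite over $C$ and has dimension $n+1$. By the K\"unneth
formula, $\mathcal O(\beta+i,\beta)$ has cohomology in a degree strictly between
$0$ and $n$ only if that degree is $n-1$ and $-i\le\beta\le-n$. Hence
$\depth D_i\ge n$ for all $i\geq 0$, and $D_1$ is Cohen--Macaulay of dimension $n+1$.
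Thus
\[ \depth\Phi_i\ge n,\qquad \depth\Phi_1=n+1 . \]

The depth lemma, applied to (\ref{seq}), gives
$\depth B_i\ge\min(n+2,\ \depth B_{i+1}+1)$. By iteration $\depth B_i\ge n+2$ for
all $i$. This settles $n=2$. The second sequence now gives $\depth T_1=n+2$. For
$n\ge3$ this is less than $2n$, and the first sequence gives $\depth B_0=n+3$.
\end{pf}

\end{document}
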